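\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cVI}{\mathcal V^{\mathrm{INS}}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\x}{\mathbf x}
\newcommand{\X}{\mathbf X}

\begin{document}

\title{Optimality of Infinite Swapping using IID Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The infinite swapping (INS) estimator uses $K$ independent samples at
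different temperatures to estimate a rare event probability for a Gibbs
measure at temperature $\eps$. For fixed $K$ and the best temperatures, its
second moment is known to decay at $2-2^{1-K}$ times the large deviation
rate. We let $K$ depend on $\eps$ and compare INS with all adaptive and
randomized unbiased schemes. For fixed $K$ none of them beats $2-2^{1-K}$ if
the range of the energy is an interval, although some can if it is not. If
$K\to\infty$, the factor $2$ is attained with $O(K)$ operations. Beyond an
explicit threshold, of order $\log^2(1/\eps)$ for smooth finite dimensional
models, INS attains the smallest possible variance up to a factor $1+o(1)$,
with no regularity assumption. For rare sets we compute this variance.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how accurately a rare event probability can be estimated from
$K$ exact samples of a Gibbs measure, drawn at temperatures of one's choice,
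when normalizing constants are not available. Dupuis, Wu and Snarski
\cite{DWS} introduced the infinite swapping (INS) estimator for this problem.
For fixed $K$ they found the decay rate of its second moment as the
temperature $\eps$ tends to zero. With energy $I$, integrand $e^{-F/\eps}$ and
the best choice of temperatures, the rate is
\begin{equation}\label{eq:old}
\inf_x\big[(2-2^{1-K})I(x)+2F(x)\big].
\end{equation}
For a rare set this means that the relative error still grows exponentially
in $1/\eps$. Their result does not say whether a different scheme could avoid
the loss, or how many samples INS needs to remove it.

We answer both questions. Theorem \ref{thm:rate} shows that no unbiased scheme
with $K$ samples improves on \eqref{eq:old} when the range of $I$ is an
interval, even if it chooses its temperatures adaptively and at random. It also
gives an explicit estimator, with cost $O(K)$ in place of $K!$, that has the
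ideal rate $2\inf[I+F]$ whenever $K\to\infty$. Theorem \ref{thm:eff} passes
from decay rates to the variance itself. Once $K$ exceeds an explicit
threshold, INS is optimal among all unbiased schemes up to a factor $1+o(1)$,
for every energy and uniformly over integrands.

For a rare set, Theorems \ref{thm:const} and \ref{thm:range} make this
explicit. Let $a$ be the least energy on the set, and let $\cR_K$ be the
smallest possible second moment divided by the square of the probability. Under
mild conditions there are an explicit constant $S$ and an explicit quantity $Q$,
of the order of a power of $1/\eps$, such that
\begin{align*}
\log\cR_K&\sim 2^{1-K}a/\eps &&\text{if }K\le(1-\delta)\log_2(1/\eps),\\
\cR_K&\le\eps^{-C} &&\text{if }K\ge(1+\delta)\log_2(1/\eps),\\
\cR_K-1&\sim SQ/K &&\text{if }K/\log^2(1/\eps)\to\infty .
\end{align*}
In each range the bound is attained by INS, and also by an estimator of
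cost $O(K)$.

Section \ref{sec:form} defines the problem and the estimators, and Section
\ref{sec:perf} analyzes their performance. Section \ref{sec:ex} has examples,
one of which shows that the assumption on the range of $I$ cannot be dropped.
Earlier work, and the sources of the ideas we use, are discussed in Section
\ref{sec:rel}. Two supporting estimates are proved in the Appendix.

\section{Problem Formulation and Definition of the Estimators}\label{sec:form}

\subsection{Problems of interest}

We write $\gamma(g)$ for $\int g\,d\gamma$. The following is assumed throughout.

\begin{condition}\label{con:1}
$\gamma$ is a $\sigma$-finite measure on a measurable space $\mathcal X$,
$I:\mathcal X\to[0,\infty)$ is measurable with $\essinf I=0$, and
$Z(b)\doteq\gamma(e^{-bI})<\infty$ for every $b>0$.
\end{condition}

Let $\mu_b\doteq e^{-bI}\gamma/Z(b)$, and let $\Var_b$ and $\Cov_b$ refer to
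$\mu_b$. With $\beta\doteq1/\eps$, the quantity to be estimated is
\[
p\doteq\mu_\beta(f),
\]
where $f$ is bounded and measurable and may depend on $\eps$. The main case is
$f=e^{-\beta F}$, where $F:\mathcal X\to(-\infty,\infty]$ is measurable, bounded
below and not a.e.\ infinite. This includes $f=1_A$. For such $F$ define
\[
V(\delta)\doteq\essinf\big[(2-\delta)I+2F\big]\quad(\delta<2),\qquad
I(F)\doteq\essinf[I+F]=V(0)/2 .
\]
The function $V$ is finite and concave, hence continuous. Since $L^r$ norms
converge to the $L^\infty$ norm,
\begin{equation}\label{eq:laplace}
\lim_{\eps\to0}-\eps\log\gamma(e^{-G/\eps})=\essinf G
\quad\text{if $G$ is bounded below and }\gamma(e^{-G})<\infty .
\end{equation}
In particular $\eps\log Z(\beta)\to0$ and $-\eps\log p\to I(F)$.

\begin{remark}
The main theorem of \cite{DWS} assumes a large deviation principle with rate
$I$, and continuity of $F$ and of $I$ on $\{I<\infty\}$. Take $\{I<\infty\}$ as
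the state space. The large deviation lower bound gives each nonempty open set
positive measure. Hence Condition \ref{con:1} holds and $V(2^{1-K})$ equals
\eqref{eq:old}. The essential range of $I$ is an interval if $\{I<\infty\}$ is
connected.
\end{remark}

We fix $b_*>0$, the inverse of the highest temperature to be used, and take
$\eps$ small enough that $\beta>b_*$. Set
\[
\ell\doteq\log\beta,\qquad q\doteq\log\frac{Z(b_*)}{Z(\beta)},\qquad
v\doteq\ell(1+q).
\]
One always has $q=o(\beta)$. If $\gamma$ is Lebesgue measure on $\mathbb R^d$ and
$I$ is Lipschitz near one of its zeros, then $q=O(\ell)$ and $v=O(\ell^2)$. The
letters $c,C$ denote positive constants that do not depend on $\eps$, on $K$, or
on the integer $n$ introduced below.

\subsection{Unbiased schemes and the INS estimator}

\begin{definition}\label{def:scheme}
A \emph{$K$-sample scheme} first draws an auxiliary random variable $U$. For
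$j=1,\dots,K$ it then chooses $B_j>0$ as a measurable function of
$(U,X_1,\dots,X_{j-1})$ and draws $X_j\sim\mu_{B_j}$. It returns
$T=T(U,X_1,\dots,X_K)$.

Call a measurable $\phi$ a \emph{reweighting} if $0<\inf\phi\le\sup\phi<\infty$.
Let $E_\phi$ denote expectation when the same rules are run with $\gamma$ replaced
by $\phi\gamma$. The scheme is \emph{unbiased} if
\[
E_\phi T=p_\phi\doteq\mu_\beta(f\phi)/\mu_\beta(\phi)
\quad\text{for every reweighting }\phi .
\]
\end{definition}

The rules may depend on $\eps$, $I$, $f$ and even $\gamma$. The requirement on
reweightings expresses that the scheme does not rely on normalizing constants
for its unbiasedness. Without it one could take $T\equiv p$. An average of
independent replications of a scheme is again a scheme. Expectations and variances
without a subscript refer to $\phi=1$.

Given $\beta=b_1\ge\dots\ge b_K>0$, let $X_j\sim\mu_{b_j}$ be independent. Let
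$\Sigma_K$ be the set of permutations, and write
$\x_\sigma=(x_{\sigma(1)},\dots,x_{\sigma(K)})$. The INS estimator of \cite{DWS} is
\[
\hat\eta\doteq\sum_{\sigma\in\Sigma_K}\rho(\X_\sigma)f(X_{\sigma(1)}),\qquad
\rho(\x)\doteq\frac{\pi(\x)}{\sum_{\tau\in\Sigma_K}\pi(\x_\tau)},\qquad
\pi(\x)\doteq e^{-\sum_jb_jI(x_j)} .
\]
Let $\cV_K$ be the infimum of $\Var T$ over all unbiased $K$-sample schemes with
every $B_j\in[b_*,\beta]$. Let $\cVI_K$ be the infimum of $\Var\hat\eta$ over all
lists with $b_K\ge b_*$.

\begin{lemma}\label{lem:rb}
INS is an unbiased scheme, so $\cV_K\le\cVI_K$. If $T(\X)$ is any unbiased scheme
with the same list $b_1,\dots,b_K$, then $\Var\hat\eta\le\Var T$.
\end{lemma}

\begin{proof}
Put $\bar T(\x)\doteq\sum_\sigma\rho(\x_\sigma)T(\x_\sigma)$. This function is
symmetric, and permuting variables shows that
$\gamma^K(G\bar T\pi)=\gamma^K(GT\pi)$ for every bounded symmetric $G$. Thus
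$\bar T(\X)$ is the conditional expectation of $T(\X)$ given the symmetric
functions of $\X$. The choice $T=f(x_1)$, $G=\prod_j\phi(x_j)$ shows that INS is
unbiased.

Now let $T$ be unbiased and put $\Delta(\x)\doteq(T(\x)-f(x_1))\pi(\x)$. Then
$\int\Delta(\x)\prod_j\phi(x_j)\,d\gamma^K=0$ for every reweighting. For
$\phi=1+\sum_{i=1}^Kt_i1_{A_i}$ with $t_i\ge0$, the integral is a polynomial in the
$t_i$. Its coefficient of $t_1\cdots t_K$ gives
\[
\int_{A_1\times\dots\times A_K}\sum\nolimits_\sigma\Delta(\x_\sigma)\,d\gamma^K=0 .
\]
The measurable sets $A_i$ are arbitrary, so the integrand vanishes a.e. This says
that $\bar T=\hat\eta$, and conditioning does not increase variance.
\end{proof}

\subsection{The product estimator}

By Lemma \ref{lem:rb}, INS can be bounded by exhibiting any convenient unbiased
scheme. A \emph{ladder} is a sequence $\beta=\beta_0>\dots>\beta_n\ge b_*$ with
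$2\beta_{j+1}>\beta_j$. For independent $Y_j\sim\mu_{\beta_j}$, $0\le j<n$, define
\[
W_j\doteq\prod_{i<j}e^{(\beta_i-\beta_{i+1})I(Y_i)},\qquad
\Gamma_j\doteq\frac{Z(2\beta_{j+1}-\beta_j)Z(\beta_j)}{Z(\beta_{j+1})^2},\qquad
\Gamma\doteq\prod_{j<n}\Gamma_j .
\]
Note that $\Gamma_j=\mu_{\beta_j}\big((d\mu_{\beta_{j+1}}/d\mu_{\beta_j})^2\big)\ge1$.
By independence, for $0\le j\le n$,
\begin{equation}\label{eq:W}
EW_j=\frac{Z(\beta_j)}{Z(\beta)},\qquad
\frac{E_\phi W_j}{EW_j}=\frac{\mu_{\beta_j}(\phi)}{\mu_\beta(\phi)},\qquad
\frac{EW_j^2}{(EW_j)^2}=\prod_{i<j}\Gamma_i\le\Gamma .
\end{equation}
With $m$ further independent samples $X_i\sim\mu_{\beta_n}$, the
\emph{product estimator} is
\[
\hat\theta\doteq W_n\cdot\frac1m\sum_{i=1}^mf(X_i)e^{-(\beta-\beta_n)I(X_i)} .
\]
It is an unbiased scheme with $K=n+m$ samples and takes $O(K)$ operations. For
$p\ne0$,
\begin{equation}\label{eq:prod}
\frac{E\hat\theta^2}{p^2}=\Gamma\Big(1+\frac{R(\beta_n)-1}{m}\Big),\qquad
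R(b)\doteq\frac{Z(b)\,\gamma(f^2e^{-(2\beta-b)I})}{\gamma(fe^{-\beta I})^2}.
\end{equation}
The next lemma, proved in the Appendix, bounds $\Gamma$ for the two ladders we use.

\begin{lemma}\label{lem:ladder}
\begin{enumerate}
\item For the dyadic ladder $\beta_j=b_*+2^{-j}(\beta-b_*)$ one has
$\log\Gamma\le nq$, and $\sup_n\eps\log\Gamma\to0$.
\item Fix $b\ge b_*$ and $r_0<2$. If $\eps$ is small and
$r\doteq(\beta/b)^{1/n}\le r_0$, then the geometric ladder $\beta_j=\beta r^{-j}$,
which ends at $b$, has $\log\Gamma\le Cv/n$.
\end{enumerate}
\end{lemma}

\section{Analysis of Performance}\label{sec:perf}

\subsection{Approximating a risk sensitive functional}

\begin{theorem}\label{thm:rate}
Let $f=e^{-\beta F}$.
\begin{enumerate}
\item Suppose $K=K(\eps)\to K_0\in\mathbb N\cup\{\infty\}$. Let $T$ be the product
estimator with the dyadic ladder, $n=K-1$ and $m=1$, or let $T$ be INS with the
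same temperatures. Then
\[
\liminf_{\eps\to0}-\eps\log ET^2\ge V(2^{1-K_0}).
\]
If $K_0=\infty$, the limit exists and equals $2I(F)$.
\item Suppose the essential range of $I$ is an interval and $K$ is fixed. Then every
family of unbiased $K$-sample schemes, with arbitrary $B_j\in(0,\infty)$, satisfies
\[
\limsup_{\eps\to0}-\eps\log ET^2\le V(2^{1-K}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The idea behind part 2 is to reweight $\gamma$ by $I^k$, where $k=2^{-K}a\beta$.
This multiplies the probability of energy $a$ by roughly $(e2^K)^k$. The likelihood
ratio of one sample has second moment roughly $4^k$ \emph{at every temperature}, so
the choice of temperatures cannot help. The resulting loss is
$(e2^K)^{2k}4^{-kK}=\exp(2^{1-K}a\beta)$.
\end{remark}

The proof uses two lemmas. The first is the Hammersley--Chapman--Robbins inequality
\cite{CR,Ham}, written for adaptive sampling.

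\begin{lemma}\label{lem:hcr}
Let $T$ be an unbiased $K$-sample scheme and $\phi$ a reweighting. Suppose that
$\mu_b(\phi^2)\le M\mu_b(\phi)^2$ for every value $b$ that the $B_j$ can take. Then
\[
M^KET^2\ge p_\phi^2,\qquad(M^K-1)\Var T\ge(p_\phi-p)^2 .
\]
\end{lemma}

\begin{proof}
The likelihood ratio of the reweighted run is
$L=\prod_j\phi(X_j)/\mu_{B_j}(\phi)$. Integrating out $X_K,\dots,X_1$ in turn gives
$EL=1$ and $EL^2\le M^K$. Apply the Cauchy--Schwarz inequality to $E[TL]=p_\phi$ and
to $\Cov(T,L)=p_\phi-p$.
\end{proof}

For $a,s>0$ let
\[
w_a(s)\doteq\inf_{0\le t\le a}\gamma(\{|I-t|\le s\}).
\]
If the essential range of $I$ contains $[0,a]$, then $w_a(s)>0$, as one sees from a
finite $s/2$-net of $[0,a]$.

\begin{lemma}\label{lem:barrier}
Let $f\ge0$ and $w_a(s)>0$. Put $D\doteq e^{b_*a}Z(b_*)$ and
$\Lambda\doteq De^{5\beta s}/w_a(s)$. Every unbiased $K$-sample scheme satisfies
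\[
ET^2\ge D^{-2}\Lambda^{-2K}\,\gamma\big(fe^{-\beta I}1_{\{I\ge a\}}\big)^2
\exp(2^{1-K}a\beta).
\]
\end{lemma}

\begin{proof}
Let $\lambda\doteq2^{-K}a$ and $h(t)\doteq\lambda\log^+(e\min\{t,a\}/\lambda)$ for
$t\ge0$. Then $h$ is nondecreasing and Lipschitz with constant $e<3$, and
\[
0\le h(t)\le t,\qquad h(2t)\le h(t)+\lambda\log2,\qquad h(a)=\lambda(1+K\log2).
\]
Let $\phi\doteq e^{\beta h(I)}$ and $\Psi(b)\doteq\max_{0\le t\le a}[\beta h(t)-bt]$.
The first two properties give
\[
\Psi(\beta)=0,\qquad\Psi(b/2)\le\Psi(b)+\beta\lambda\log2 .
\]
Let $k\in\{1,2\}$ and $b\ge b_*$. Considering $t\le a$ and $t>a$ separately shows that
$k\beta h(t)-bt\le k\Psi(b/k)+b_*(a-t)$ for all $t\ge0$. Hence
\begin{equation}\label{eq:up}
\gamma(\phi^ke^{-bI})\le De^{k\Psi(b/k)}\qquad(b\ge b_*).
\end{equation}
Restricting to energies within $s$ of a maximizer in $\Psi(b)$ gives
\begin{equation}\label{eq:low}
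\gamma(\phi e^{-bI})\ge w_a(s)e^{\Psi(b)-5\beta s}\qquad(0<b\le2\beta).
\end{equation}

We claim that for all $b>0$,
\begin{equation}\label{eq:M}
\mu_b(\phi^2)/\mu_b(\phi)^2\le\Lambda^24^{\beta\lambda}.
\end{equation}
For $b_*\le b\le2\beta$ this follows from \eqref{eq:up}, \eqref{eq:low} and
$Z(b)\le D$. For the other values we use that $\mu_b(\phi^k)$ is nonincreasing in $b$,
because $\phi$ is a nondecreasing function of $I$. If $b>2\beta$, then
$Z(2\beta)\ge w_a(s)e^{-2\beta s}$ and \eqref{eq:up} give
\[
1\le\mu_b(\phi)^2\le\mu_b(\phi^2)\le\mu_{2\beta}(\phi^2)\le D/Z(2\beta)\le\Lambda .
\]
If $b<b_*$, then $\phi\le e^{\beta h(a)}$, while \eqref{eq:low} and
$\Psi(b_*)\ge\beta h(a)-b_*a$ give
$\mu_b(\phi)\ge\mu_{b_*}(\phi)\ge e^{\beta h(a)}/\Lambda$. This proves \eqref{eq:M}.

Finally, \eqref{eq:up} with $k=1$ and $b=\beta$ gives
$p_\phi\ge D^{-1}e^{\beta h(a)}\gamma(fe^{-\beta I}1_{\{I\ge a\}})$. Since
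$e^{2\beta h(a)}=e^{2\beta\lambda}4^{K\beta\lambda}$, the conclusion follows from
Lemma \ref{lem:hcr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
For part 1 it suffices, by Lemma \ref{lem:rb}, to treat $\hat\theta$. Fix
$\delta\in(2^{1-K_0},2)$. For small $\eps$ we have
$\beta_n\le b_*+2^{1-K}\beta\le\delta\beta$, so \eqref{eq:prod} gives
\[
E\hat\theta^2\le\Gamma\,Z(b_*)\,Z(\beta)^{-2}\,
\gamma\big(e^{-\beta[(2-\delta)I+2F]}\big).
\]
By Lemma \ref{lem:ladder} and \eqref{eq:laplace}, the limit inferior is at least
$V(\delta)$. Let $\delta\downarrow2^{1-K_0}$. When $K_0=\infty$, the matching bound
comes from $ET^2\ge p^2$.

For part 2 fix $\delta>0$ and write $V=V(2^{1-K})$. The set where
$(2-2^{1-K})I+2F\le V+\delta$ has positive measure. For some $a\ge0$ it has a subset
of positive measure on which $a\le I\le a+\delta$. On this subset
\[
2(I+F)\le V+2^{1-K}a+2\delta .
\]
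If $a=0$, then $ET^2\ge p^2$ bounds the limit superior by $V+2\delta$. If $a>0$, the
essential range of $I$ contains $0$ and a point of $[a,\infty)$, so it contains
$[0,a]$. Lemma \ref{lem:barrier} then bounds the limit superior by $V+2\delta+10Ks$
for every $s>0$. Let $s$ and $\delta$ tend to zero.
\end{proof}

\subsection{The smallest possible variance}

For a general bounded $f$, define the information bound
\[
\cJ\doteq\sup\big\{\Cov_\beta(f,g)^2:\ g\text{ bounded},\
\Var_b(g)\le1\text{ for all }b\in[b_*,\beta]\big\}\le\Var_\beta(f).
\]
The next theorem needs nothing beyond Condition \ref{con:1}.

\begin{theorem}\label{thm:eff}
For every ladder with $\beta_n=b_*$ and every $K>2n+1$,
\begin{equation}\label{eq:eff}
\frac{\cJ}{K}\le\cV_K\le\cVI_K\le\frac{\Gamma^3\cJ}{K-2n-1}.
\end{equation}
The first inequality holds for all $K$. If $\eps\to0$ and $K/v\to\infty$, then,
uniformly in $f$,
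\[
\frac\cJ K\le\cV_K\le\cVI_K\le\Big(1+O\big(\sqrt{v/K}\big)\Big)\frac{\cJ}{K}.
\]
\end{theorem}

\begin{remark}
Since $q=o(\beta)$, any $K\ge\eps^{-1}\log(1/\eps)$ satisfies $K/v\to\infty$ in every
model. If $Z$ decays at most polynomially, it is enough that
$K/\log^2(1/\eps)\to\infty$. Remark \ref{rem:sharp} shows that this order is sharp.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
For the lower bound take $g$ as in the definition of $\cJ$, and let $\phi=1+tg$ with
$t>0$ small. Then $p_\phi-p=t\Cov_\beta(f,g)/(1+t\mu_\beta(g))$, and Lemma
\ref{lem:hcr} applies with $M=1+t^2/(1-t\|g\|_\infty)^2$. Letting $t\to0$ gives
$K\Var T\ge\Cov_\beta(f,g)^2$.

For the upper bound we may assume $\cJ>0$, since otherwise $f$ is a.e.\ constant.

\emph{Step 1: reduction to the ladder.} We show that if $\Var_{\beta_j}(g)\le1$ for
$0\le j\le n$, then $\Var_b(g)\le\Gamma^2$ for all $b\in[b_*,\beta]$. Write
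$b=(1-s)\beta_j+s\beta_{j+1}$ with $s\in[0,1]$, and let
$L\doteq d\mu_{\beta_{j+1}}/d\mu_{\beta_j}$. Then
$\mu_b=L^s\mu_{\beta_j}/\mu_{\beta_j}(L^s)$. H\"older's inequality gives
\[
1=\mu_{\beta_j}(L)^{2-s}\le\mu_{\beta_j}(L^s)\,\Gamma_j^{1-s},
\]
and $L^s\le1-s+sL$. Therefore
$\mu_b\le\Gamma_j[(1-s)\mu_{\beta_j}+s\mu_{\beta_{j+1}}]$. Normalize $g$ so that
$\mu_{\beta_j}(g)=0$. Then
$\mu_{\beta_{j+1}}(g)^2=\Cov_{\beta_j}(g,L)^2\le\Gamma_j-1$, so
$\mu_{\beta_{j+1}}(g^2)\le\Gamma_j$. It follows that
$\Var_b(g)\le\mu_b(g^2)\le\Gamma_j^2\le\Gamma^2$.

\emph{Step 2: duality.} Put $\Theta\doteq\Gamma\sqrt\cJ$. By Step 1,
\[
|\Cov_\beta(f,g)|\le\Theta\max_j\Var_{\beta_j}(g)^{1/2}
\quad\text{for all bounded }g .
\]
Let $H_j$ be the space of mean zero functions in $L^2(\mu_{\beta_j})$, and give
$H_0\oplus\dots\oplus H_n$ the maximum norm. The last display defines a functional of
norm at most $\Theta$ on the subspace of vectors $(g-\mu_{\beta_j}(g))_j$. By the
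Hahn--Banach and Riesz theorems there are $h_j\in H_j$ such that
\begin{equation}\label{eq:dual}
\sum_{j=0}^n\|h_j\|\le\Theta,\qquad
\Cov_\beta(f,g)=\sum_{j=0}^n\mu_{\beta_j}(h_jg)\quad\text{for all bounded }g .
\end{equation}

\emph{Step 3: a scheme to compare with INS.} Let $N\doteq K-2n-1$ and
$m_j\doteq1+\lfloor N\|h_j\|/\Theta\rfloor$. Then $\sum_jm_j\le K-n$, and we increase
$m_0$ until equality holds. Let $\bar h_j$ be the average of $h_j$ over $m_j$ samples
from $\mu_{\beta_j}$. All these samples are independent of each other and of
$Y_0,\dots,Y_{n-1}$. Define
\[
T\doteq p+\sum_{j=0}^n\frac{W_j}{EW_j}\,\bar h_j .
\]
Here $p$, $EW_j$ and $h_j$ are computed once for $\gamma$, and do not change under
reweighting. The scheme is nevertheless unbiased, because \eqref{eq:W} and
\eqref{eq:dual} give
\[
E_\phi T=p+\sum_j\frac{\mu_{\beta_j}(\phi)}{\mu_\beta(\phi)}\cdot
\frac{\mu_{\beta_j}(h_j\phi)}{\mu_{\beta_j}(\phi)}
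=p+\frac{\Cov_\beta(f,\phi)}{\mu_\beta(\phi)}=p_\phi .
\]
When $\phi=1$ the $\bar h_j$ are centered, and independent of each other and of the
$W_j$. The cross terms in the variance therefore vanish, and
\[
\Var T\le\Gamma\sum_j\frac{\|h_j\|^2}{m_j}\le\frac{\Gamma\Theta^2}{N}
=\frac{\Gamma^3\cJ}{N}.
\]
This $T$ cannot be implemented. However, by Lemma \ref{lem:rb}, INS with the same $K$
temperatures has no larger variance. This proves \eqref{eq:eff}.

For the last assertion take the geometric ladder ending at $b_*$ with
$n=\lceil\sqrt{vK}\rceil$. Its ratio tends to $1$ since $\ell/n\le v/n\to0$. Both
$\log\Gamma$ and $n/K$ are $O(\sqrt{v/K})$, the former by Lemma \ref{lem:ladder}.
\end{proof}

\subsection{Estimating the probability of rare events}

Now let $f=1_A$, where $\gamma(A)>0$ and $a\doteq\essinf_AI>0$. Define
\[
Z_A(b)\doteq\gamma(1_Ae^{-bI}),\qquad Q\doteq\frac{Z_A(2\beta)}{Z_A(\beta)^2},\qquad
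S\doteq\min_{b\ge b_*}e^{ba}Z(b).
\]
By \eqref{eq:laplace}, $e^{ba}Z(b)\to\infty$ as $b\to\infty$, so the minimum is
attained at some $\bar b$. Neither $S$ nor $\bar b$ depends on $\eps$.

\begin{theorem}\label{thm:const}
For all $K$ one has $\cV_K\ge(1-p)^2p^2SQ/K$. If $v=o(\min\{K,Q\})$ as $\eps\to0$, then
\[
\cV_K\sim\cVI_K\sim p^2SQ/K,
\]
and this variance is also attained by a product estimator whose ladder is geometric
and ends at $\bar b$.
\end{theorem}

\begin{proof}
Let $g\doteq1_Ae^{-\beta I}/Z_A(\beta)$. Then
\begin{equation}\label{eq:g}
\mu_\beta(g)=pQ,\qquad\mu_b(g)\le\frac{e^{-ba}}{Z(b)},\qquad
\mu_b(g^2)\le\frac{Qe^{-ba}}{Z(b)} .
\end{equation}
Thus $\Cov_\beta(1_A,g)=(1-p)pQ$, and $\Var_b(g)\le Q/S$ for $b\ge b_*$. Hence
$\cJ\ge(1-p)^2p^2SQ$, and the lower bound follows from Theorem \ref{thm:eff}.

The function $\log Z_A$ is convex and $b^{-1}\log Z_A(b)\to-a$ as $b\to\infty$, so its
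derivative tends to $-a$. For each fixed $b$ it follows that
\begin{equation}\label{eq:R}
R(b)=Z(b)\,Q\,\frac{Z_A(2\beta-b)}{Z_A(2\beta)}\sim e^{ba}Z(b)\,Q .
\end{equation}
Let $\zeta\doteq(v/\min\{K,Q\})^{1/2}\to0$, $n\doteq\lceil\zeta K\rceil$ and
$m\doteq K-n\sim K$. Then $\ell/n\le v/n\le\zeta\min\{1,Q/K\}$. By Lemma
\ref{lem:ladder}, the geometric ladder ending at $\bar b$ has
$\Gamma-1=o(\min\{1,Q/K\})$. Now \eqref{eq:prod} and \eqref{eq:R} give
\[
\Var\hat\theta/p^2\le\Gamma-1+\Gamma R(\bar b)/m=(1+o(1))SQ/K .
\]
Lemma \ref{lem:rb} transfers the bound to INS.
\end{proof}

To treat all values of $K$ we assume polynomial behavior of the volumes involved.

\begin{condition}\label{con:2}
There are $\kappa,\kappa',\kappa''>0$ such that $Z(b)\asymp b^{-\kappa}$ and
$Z_A(b)\asymp b^{-\kappa'}e^{-ba}$ as $b\to\infty$, and $w_a(s)\ge s^{\kappa''}$ for
all small $s$.
\end{condition}

Under this condition $q\asymp\ell$, $v\asymp\ell^2$ and $Q\asymp\beta^{\kappa'}$.

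\begin{theorem}\label{thm:range}
Assume Condition \ref{con:2} and fix $\delta>0$. Let $\cR_K$ denote either
$1+\cV_K/p^2$ or $1+\cVI_K/p^2$. The following hold for small $\eps$.
\begin{enumerate}
\item For every $K\ge1$, \ $|\log\cR_K-2^{1-K}a\beta|\le CK\ell$.
\item If $(1+\delta)\log_2\beta\le K\le Q$, then
\[
c\,e^{c\ell^2/K}\,\frac QK\le\cR_K\le C\,e^{C\ell^2/K}\,\frac QK .
\]
\item If $K/\ell^2\to\infty$, then $\cR_K-1\sim SQ/K$.
\end{enumerate}
Each upper bound is achieved by a product estimator.
\end{theorem}

\begin{remark}\label{rem:sharp}
There are thus three thresholds. The optimal relative error passes from
superpolynomial to polynomial growth at $K\sim\log_2(1/\eps)$. The information bound
$\cJ\sim p^2SQ$ becomes attainable at $K\asymp\log^2(1/\eps)$; indeed, part 2 and the
monotonicity of $\cV_K$ in $K$ show that $K\cV_K/\cJ\to\infty$ if $K=o(\ell^2)$.
Finally, bounded relative error is possible if and only if $K\ge cQ$ for some $c>0$.

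No tuning is needed to come within a constant factor of the optimum. By Lemma
\ref{lem:ladder}, \eqref{eq:prod} and \eqref{eq:R}, the geometric ladder ending at
$b_*$ with $n=\lfloor K/2\rfloor$ gives relative variance $O(Q/K)$ whenever
$K\ge\ell^2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:range}]
The lower bound in part 1 is Lemma \ref{lem:barrier} with $s=1/\beta$. In this case
$\log\Lambda\le C\ell$, and
$\gamma(1_Ae^{-\beta I}1_{\{I\ge a\}})=pZ(\beta)\ge cp\beta^{-\kappa}$. For the upper
bound use the dyadic ladder with $n=K-1$ and $m=1$. Then $\log\Gamma\le CK\ell$, and
\[
R(\beta_n)\le\frac{Z(b_*)e^{-(\beta-\beta_n)a}}{Z_A(\beta)}
\le C\beta^{\kappa'}e^{\beta_na},\qquad\beta_n\le b_*+2^{1-K}\beta .
\]

For the upper bound in part 2 use the geometric ladder ending at $b_*$, with
$n=\lceil K(1+\delta/2)/(1+\delta)\rceil$ and $m=K-n\ge cK$. Since
$n\ge(1+\delta/2)\log_2\beta$, its ratio is at most some $r_0<2$. Thus
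$\log\Gamma\le C\ell^2/K$, and \eqref{eq:prod} and \eqref{eq:R} give the claim. The
lower bound in part 2 is proved in the Appendix. Part 3 is a special case of Theorem
\ref{thm:const}.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}\label{ex:two}
Part 2 of Theorem \ref{thm:rate} fails without the assumption on the range of $I$.
Let $\gamma$ be counting measure on $\{0,1\}$, $I(x)=x$ and $A=\{1\}$, so that
$V(1/2)=3/2$. Under any reweighting, the probability $P_b$ of $A$ at inverse
temperature $b$ satisfies $\partial_bP_b=-P_b(1-P_b)$. Hence
$\partial_b(e^bP_b)=e^bP_b^2$, and
\[
P_\beta=e^{b_*-\beta}P_{b_*}+\int_{b_*}^\beta e^{b-\beta}P_b^2\,db .
\]
Toss a fair coin. On heads, draw $X_1\sim\mu_{b_*}$ and return $2e^{b_*-\beta}X_1$. On
tails, draw $B$ uniformly from $[b_*,\beta]$, draw $X_1,X_2\sim\mu_B$ independently, and
return $2(\beta-b_*)e^{B-\beta}X_1X_2$. This scheme is unbiased. Since
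$\mu_b(A)\le e^{-b}$, it satisfies
\[
ET^2\le2(e^{b_*}+\beta^2)e^{-2\beta}.
\]
So here two samples at a random temperature achieve the rate $2$, whereas the best rate
for INS with two temperatures is $3/2$.
\end{example}

\begin{example}
Let $\gamma$ be Lebesgue measure on $\mathbb R^d$ and $I(x)=|x|^2/2$, and suppose
$b_*\le d/(2a)$. Then $Z(b)=(2\pi/b)^{d/2}$, $\bar b=d/(2a)$ and
$S=(4\pi ea/d)^{d/2}$. For the half space $A=\{x_1\ge\sqrt{2a}\}$,
\[
Z_A(b)\sim(2\pi/b)^{(d-1)/2}\frac{e^{-ba}}{b\sqrt{2a}},
\]
and Condition \ref{con:2} holds. If $K/\log^2(1/\eps)\to\infty$, the least relative
variance of any unbiased scheme is therefore
\[
\frac{\cV_K}{p^2}\sim\frac{\sqrt{2\pi}}{K}\Big(\frac ed\Big)^{d/2}
\Big(\frac a\eps\Big)^{(d+1)/2}.
\]
With $d=1$ and $a=0.02$ the same formula holds for the set
$(-\infty,-0.25]\cup[0.2,\infty)$ simulated in \cite{DWS}, whose left component is
exponentially negligible.

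For the superlevel set $A=\{I\ge a\}$ one has $\kappa'=1$ in every dimension, so the
least relative variance is of order $1/(K\eps)$. It was observed numerically in
\cite{DWS} that INS performs better on superlevel sets than on other sets. The
comparison above shows that this difference is shared by all unbiased schemes.
\end{example}

\section{Relation to other schemes and earlier bounds}\label{sec:rel}

The closest work is \cite{DWS}, to which the estimator $\hat\eta$, the rate
\eqref{eq:old} and the halving of successive inverse temperatures are due. Infinite
swapping originated in \cite{DLPD} as a limit of parallel tempering. Dupuis and Wu
\cite{DW} optimize the temperatures in that dynamical setting for fixed $K$, and again
obtain a gap of order $2^{-K}$. We have not considered Markov chain sampling.

Treating the reference measure as the unknown parameter, as in Definition
\ref{def:scheme}, is the viewpoint of Kong, McCullagh, Meng, Nicolae and Tan
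\cite{KMMNT}. The likelihood estimator in this model, also called the multistate
Bennett acceptance ratio, is efficient when the temperatures are fixed and the sample
size tends to infinity \cite{GVW,SC}. It is in general biased. Theorem \ref{thm:eff}
differs in giving a finite sample bound for an exactly unbiased estimator, which
remains sharp as $\eps\to0$. Lemma \ref{lem:rb} is the Rao--Blackwell and
Lehmann--Scheff\'e argument, with completeness proved in the manner of Halmos
\cite{Hal}. Step 2 in the proof of Theorem \ref{thm:eff} is a form of Elfving's
duality for optimal designs \cite{Elf}. Example \ref{ex:two} uses the idea of path
sampling \cite{GM}.

Products such as $W_n$ are classical in the estimation of partition functions; see
\cite{SVV} and its references. Guo, Liu, Yang, Yin and Zhang \cite{GLYYZ} recently
showed that such a product estimates a partition ratio to constant relative accuracy
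with $O(q\log h)$ samples, where $h$ bounds the mean energy. Part 2 of Lemma
\ref{lem:ladder} is a variant of their estimate. Refining a bound of Kolmogorov
\cite{Kol}, they also prove a matching worst case lower bound for adaptive algorithms
when $\log h\le q$. Their proof perturbs the reference measure by a function whose
variance is bounded uniformly in the temperature, as in our definition of $\cJ$. Harris
and Kolmogorov \cite{HK} estimate the masses of energy levels by combining partition
ratios with samples at a suitable temperature, and their complexity is optimal in the
worst case up to logarithmic factors. Our bounds instead hold for each individual
model and have sharp constants. On the other hand, the lower bounds of
\cite{GLYYZ,HK,Kol} allow biased estimators, and ours do not.

Two further limitations should be stated. The constants in the exponents in part 2 of
Theorem \ref{thm:range} do not match. Also, Theorem \ref{thm:eff} concerns variance and
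not computing time, and its allocation of samples to temperatures depends on the
problem. We have shown that the optimum is reached with $O(K)$ operations only under
the hypothesis of Theorem \ref{thm:const}.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:ladder}]
Let $z\doteq\log Z$. This function is convex and nonincreasing, with $-z'(b)=\mu_b(I)$.

For the dyadic ladder $2\beta_{j+1}-\beta_j=b_*$, and so
\[
\log\Gamma_j\le z(b_*)-z(\beta_{j+1})\le\min\{q,\ \omega(2^{-j-1}\beta)\},\qquad
\omega(s)\doteq z(b_*)-z(b_*+s).
\]
This gives $\log\Gamma\le nq$. The ratio $\omega(s)/s$ is bounded by $\mu_{b_*}(I)$, and
it tends to zero as $s\to\infty$ by \eqref{eq:laplace}. By dominated convergence,
\[
\sup_n\eps\log\Gamma\le\sum_{j\ge1}2^{-j}\,\frac{\omega(2^{-j}\beta)}{2^{-j}\beta}\to0 .
\]

For the geometric ladder let $\vartheta\doteq(2-r)/r\in(0,1)$, so that
$2\beta_{j+1}-\beta_j=\vartheta\beta_j$. The interval $[\vartheta\beta_j,\beta_{j+1}]$ has
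length $\beta_j-\beta_{j+1}$. The interval $[\vartheta\beta_{j+1},\vartheta\beta_j]$ lies
to its left and is $\vartheta$ times as long. Since $-z'$ is nonincreasing,
\[
\log\Gamma_j\le\vartheta^{-1}[z(\vartheta\beta_{j+1})-z(\vartheta\beta_j)]
-[z(\beta_{j+1})-z(\beta_j)] .
\]
We sum over $j$, and use $z(\vartheta\beta)\ge z(\beta)$ and
$z(\vartheta b)\le z(b)+(1-\vartheta)b\,\mu_{\vartheta b}(I)$. The result is
\[
\log\Gamma\le(\vartheta^{-1}-1)\big[z(b)-z(\beta)+b\,\mu_{\vartheta b}(I)\big].
\]
Because $\vartheta\ge(2-r_0)/r_0$, the bracket is at most $q+C$. Finally,
$\vartheta^{-1}-1=2(r-1)/(2-r)\le C\log r\le C\ell/n$.
\end{proof}

\begin{proof}[Proof of the lower bound in part 2 of Theorem \ref{thm:range}]
Take $\eps$ small enough that $\beta a\ge1$. For $b\in[b_*,\beta]$ let
\[
\xi\doteq\log\min\{\max\{\beta I,1\},\beta a\},\qquad\xi_b\doteq\xi-\log(\beta/b).
\]
Truncation to an interval is $1$-Lipschitz, so $|\xi_b|\le|\log(bI)|+|\log(ab_*)|$. For
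$y\ge1$, Markov's inequality and Condition \ref{con:2} give
\[
\mu_b(\{bI\ge y\})\le e^{-y/2}\frac{Z(b/2)}{Z(b)}\le Ce^{-y/2},\qquad
\mu_b(\{bI\le1/y\})\le e\,\frac{Z(by)}{Z(b)}\le Cy^{-\kappa}.
\]
Hence $\mu_b(e^{\kappa|\xi_b|/2})\le C$, uniformly in $b$ and $\eps$. It follows that the
function $u\mapsto\log\mu_b(e^{u\xi_b})$ and its second derivative are uniformly bounded
on $[0,\kappa/4]$. So there is a constant $C_0$ such that, for $0\le u\le\kappa/8$,
\begin{equation}\label{eq:xi}
c(\beta/b)^u\le\mu_b(e^{u\xi})\le C(\beta/b)^u,\qquad
\mu_b(e^{2u\xi})\le e^{C_0u^2}\mu_b(e^{u\xi})^2 .
\end{equation}

Let $g$ be as in \eqref{eq:g} and $t\doteq(KQ)^{-1/2}$, and use the reweighting
$\phi\doteq e^{u\xi}(1+tg)$. Since $K\le Q$, we have $2t+t^2Q\le3/K$. The function $g$
vanishes off $A$, and $e^{\xi}=\beta a$ a.e.\ on $A$. From \eqref{eq:g}, \eqref{eq:xi} and
$\phi\ge e^{u\xi}$ we obtain, for $b\in[b_*,\beta]$,
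\[
\frac{\mu_b(\phi^2)}{\mu_b(\phi)^2}\le e^{C_0u^2}
+C(2t+t^2Q)\frac{(ab)^{2u}e^{-ab}}{Z(b)}\le e^{C_0u^2+C/K}.
\]
The same estimates give $\mu_\beta(\phi)\le C$ and
$\mu_\beta(1_A\phi)\ge(\beta a)^ut\,pQ$. By Lemma \ref{lem:hcr}, every unbiased scheme with
$B_j\in[b_*,\beta]$ satisfies
\[
ET^2/p^2\ge c\,\frac QK\exp\big(2u\ell-C_0Ku^2\big).
\]
Choose $u=c_0\ell/K$ with $c_0\doteq\min\{\kappa/8,1/C_0\}$, which is allowed because
$K\ge\ell$. The exponent is then at least $c_0\ell^2/K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CR} D.~G. Chapman and H.~Robbins. Minimum variance estimation without
regularity assumptions. \emph{Ann. Math. Statist.} 22 (1951), 581--586.

\bibitem{DLPD} P.~Dupuis, Y.~Liu, N.~Plattner and J.~D. Doll. On the infinite swapping
limit for parallel tempering. \emph{Multiscale Model. Simul.} 10 (2012), 986--1022.

\bibitem{DW} P.~Dupuis and G.-J. Wu. Analysis and optimization of certain parallel Monte
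Carlo methods in the low temperature limit. arXiv:2011.05423.

\bibitem{DWS} P.~Dupuis, G.-J. Wu and M.~Snarski. Infinite swapping using IID samples.
arXiv:1811.01406.

\bibitem{Elf} G.~Elfving. Optimum allocation in linear regression theory.
\emph{Ann. Math. Statist.} 23 (1952), 255--262.

\bibitem{GM} A.~Gelman and X.-L. Meng. Simulating normalizing constants: from importance
sampling to bridge sampling to path sampling. \emph{Statist. Sci.} 13 (1998), 163--185.

\bibitem{GVW} R.~D. Gill, Y.~Vardi and J.~A. Wellner. Large sample theory of empirical
distributions in biased sampling models. \emph{Ann. Statist.} 16 (1988), 1069--1112.

\bibitem{GLYYZ} H.~Guo, H.~Liu, X.~Yang, Y.~Yin and Y.~Zhang. Optimal simulated annealing
for partition function estimation. arXiv:2609.20337.

\bibitem{Hal} P.~R. Halmos. The theory of unbiased estimation.
\emph{Ann. Math. Statist.} 17 (1946), 34--43.

\bibitem{Ham} J.~M. Hammersley. On estimating restricted parameters.
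\emph{J. Roy. Statist. Soc. Ser. B} 12 (1950), 192--240.

\bibitem{HK} D.~G. Harris and V.~Kolmogorov. Parameter estimation for Gibbs distributions.
arXiv:2007.10824.

\bibitem{Kol} V.~Kolmogorov. A faster approximation algorithm for the Gibbs partition
function. \emph{Proc. Mach. Learn. Res.} 75 (2018), 228--249.

\bibitem{KMMNT} A.~Kong, P.~McCullagh, X.-L. Meng, D.~Nicolae and Z.~Tan. A theory of
statistical models for Monte Carlo integration. \emph{J. R. Stat. Soc. Ser. B} 65 (2003),
585--618.

\bibitem{SC} M.~R. Shirts and J.~D. Chodera. Statistically optimal analysis of samples
from multiple equilibrium states. \emph{J. Chem. Phys.} 129 (2008), 124105.

\bibitem{SVV} D.~\v{S}tefankovi\v{c}, S.~Vempala and E.~Vigoda. Adaptive simulated
annealing: a near-optimal connection between sampling and counting. \emph{J. ACM} 56
(2009), Article 18.

\end{thebibliography}

\end{document}
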